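\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},nosep}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{The largest diagonal exponent of an $m$-direct-sum morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
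\maketitle

\begin{abstract}
Li, Li and Russo classified the $m$-direct-sum curves in $\Gr(k,mk)$ of rank
$k\le2$ or of drill one. In general they bounded the diagonal exponent $e$ by a
quantity of order $m^{k-1}$. We prove the optimal bound $e\le k^2$ in every
rank, for $m$ large in terms of $k$. More precisely, either the curve is the
osculating curve of a rational normal curve, or $e\le k(k-1)$. A restriction on
$m$ is necessary: we construct a $2$-direct-sum curve of rank three and exponent
$11$. For each $m\ge3$ we also construct a simple $m$-unisolvent system that is
not a Hermite system.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We work over the complex numbers. Let $m,k\ge2$ and $\dim V=mk$. A morphism
$f:\PP^1\to\Gr(k,V)$, $t\mapsto U_t$, is an \emph{$m$-direct-sum curve} if the
planes at any $m$ distinct points span $V$. Li, Li and Russo \cite{LLR}
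introduced this notion and showed that no other positive-dimensional projective
source is possible. The determinant of $U_{t_1}\oplus\dots\oplus U_{t_m}\to V$
vanishes to the same order $e$ along every diagonal. This order is the
\emph{diagonal exponent}, and the Pl\"ucker degree of $f$ is $e(m-1)$. The
\emph{drill} is the generic rank of the derivative $U_t\to V/U_t$. Dually, $f$
is given by an \emph{$m$-unisolvent system} $(E,W)$, where $E_t=U_t^\vee$ and
$W=V^\vee\subset H^0(E)$.

There are two basic models. The split system $L_m^{\oplus k}$ is a sum of $k$
rational normal curves and has $e=k$. The Hermite system $H_{m,k}$ consists of
the osculating $k$-planes of the rational normal curve in $\PP(V)$ and has
$e=k^2$. Is the Hermite system extremal in every rank?

The best known bounds are those of \cite[Theorem~A(5)]{LLR}:
\[
k\le e\le\Bigl\lfloor\tfrac{\binom{mk}{k}-1}{m-1}\Bigr\rfloor,
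\qquad e\equiv k\pmod 2.
\]
The same paper proves that $e=k$ characterizes the split system, that drill one
characterizes the Hermite system \cite[Theorem~2.2]{LLR}, and that there is no
third curve in rank two \cite[Theorem~B]{LLR}. The case $m=k=2$ goes back to the
skew scrolls of Day \cite{Day}, and regular maps to Grassmannians of larger
spaces are studied in \cite{JK}. A classical relative of our question is
Ferguson's classification of the Birkhoff interpolation schemes that are
solvable for all complex nodes \cite{Ferguson}.

Our proof borrows three ideas. These are the derived filtration of Perkinson
\cite{Perkinson}, the stabilization argument for secant defects (see
\cite{Adlandsvik}), and the use of Kempf's instability flag \cite{Kempf} on
tensor products, due to Ramanan and Ramanathan \cite{RR}.

In Section~\ref{sec:tower} we project a sequence of curves from most of their
planes and pass to a limit, which is a tower of varieties.
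Section~\ref{sec:bounded} replaces the tower by a graded one of bounded
dimension. Section~\ref{sec:slopes} writes $e$ as a sum of $k$ slopes, each at
most $k$. Section~\ref{sec:extremal} treats the extremal case, and
Section~\ref{sec:examples} contains the examples.

Our main result extends the rank-two dichotomy to all ranks.

\begin{theoremA}
For every $k\ge2$ there is an integer $m_0(k)$ with the following property. If
$m\ge m_0(k)$, then an $m$-direct-sum curve of rank $k$ satisfies exactly one of
the following conditions.
\begin{enumerate}
\item It is the $(k-1)$-st osculating curve of a rational normal curve of degree
$mk-1$, and $e=k^2$.
\item Its exponent satisfies $e\le k(k-1)$.
\end{enumerate}
In particular $e\le k^2$, with equality only for the Hermite system.
\end{theoremA}

By parity, the exponents in rank three for large $m$ are therefore exactly $3$,
$5$ and $9$, attained by $L_m^{\oplus3}$, $H_{m,2}\oplus L_m$ and $H_{m,3}$. So
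the exponent $7$, which occurs for $m=2$ \cite[Theorem~F]{LLR}, disappears. One
would like to have $e\le k^2$ for every $m$, but this is false.

\begin{theoremB}
\begin{enumerate}
\item For all $m\ge2$, one has $e\le\binom{2k}{k}-1$.
\item There is a $2$-direct-sum curve in $\Gr(3,6)$ with $e=11$.
\end{enumerate}
\end{theoremB}

In ranks at most two, every simple object of the abelian category of
$m$-unisolvent systems is Hermite. This does not extend to all ranks, however
large $m$ is.

\begin{theoremC}
For every $m\ge3$ there is a simple $m$-unisolvent system of rank $6$ and
exponent $12$. In particular, it is not a Hermite system.
\end{theoremC}

Our proof gives no explicit value of $m_0(k)$, and we do not know whether
$m_0(k)=3$ is enough. We do not classify the curves in case (2) of Theorem~A.

\section{Projections and the limit tower}\label{sec:tower}

\subsection{A bound independent of $m$}

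Let $\omega(t)$ be a polynomial vector spanning $\bigwedge^kU_t$ for all finite
$t$. By \cite[Proposition~3.4]{LLR}, the product
$\omega(t_1)\wedge\dots\wedge\omega(t_m)$ is a nonzero constant multiple of
$\prod_{a<b}(t_a-t_b)^e$. For distinct numbers $q_1,\dots,q_m$ and $j\ge2$, put
\[
V_j=V/(U_{q_{j+1}}+\dots+U_{q_m}).
\]
Let $\omega_j(t)$ be the image of $\omega(t)$ in $\bigwedge^kV_j$, divided by
$\prod_{a>j}(t-q_a)^e$. For a suitable trivialization of $\bigwedge^{jk}V_j$,
\begin{equation}\label{eq:det}
\omega_j(t_1)\wedge\dots\wedge\omega_j(t_j)=\prod_{a<b}(t_a-t_b)^e .
\end{equation}

\begin{proof}[Proof of Theorem~B(1)]
For $j=2$, equation \eqref{eq:det} writes $(s-t)^e$ as a sum of $\binom{2k}{k}$
products $g(s)h(t)$. The coefficient matrix of $(s-t)^e$ has rank $e+1$.
\end{proof}

\begin{lemma}\label{lem:avoid}
Suppose that $j$ general members of an irreducible family of $k$-planes span a
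space of dimension at least $jk-c$. Then a general member meets any given
subspace $X$ with $\dim X<j-c$ only in zero.
\end{lemma}

\begin{proof}
Otherwise choose a nonzero vector of $X$ in each of $j$ general members. The sum
map has kernel of dimension at most $c$, so these vectors span at least $j-c$
dimensions.
\end{proof}

\subsection{The tower}

Suppose that Theorem~A fails for some $k$. By Theorem~B(1) and
\cite[Theorem~2.2]{LLR}, there is then a fixed integer $e>k(k-1)$ and, for
infinitely many $m$, a curve $f_m$ of exponent $e$ and drill at least two. We
keep this assumption until the end of Section~\ref{sec:extremal}.

For each such $m$, choose a countable field of definition of $\omega$, and take
$q_1,\dots,q_m$ algebraically independent over it. Adjoining the symmetric
functions of $q_{j+1},\dots,q_m$ gives a field $K_j^{(m)}$ over which $V_j$ and
$\omega_j$ are defined.

Take ultraproducts along a nonprincipal ultrafilter on the set of these $m$. The
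ultrapower $\Omega$ of $\CC$ is abstractly isomorphic to $\CC$. Let
$K_j\subset\Omega$ be the algebraic closure of the ultraproduct of the
$K_j^{(m)}$. We keep the names $q_j$, $V_j$, $\omega_j$ for the ultraproducts.
Then $(t,\omega_j(t))$ is a point of $\mathbb A^1\times\bigwedge^kV_j$ with
values in the ultrapower $\mathbb F$ of $\CC(t)$. Let $Y_j$ be its Zariski
closure over $\Omega$. Since the degrees of the curves grow with $m$, the
dimension of $Y_j$ may exceed one. A point $z=(t,\omega)$ of $Y_j$ determines a
$k$-plane $U(z)$.

\begin{lemma}\label{lem:tower}
\begin{enumerate}
\item $Y_j$ is irreducible and defined over $K_j$. The generic fibre of
$t:Y_j\to\mathbb A^1$ is geometrically irreducible.
\item The identity \eqref{eq:det} holds for any $j$ points of $Y_j$.
\item The point $y_j=(q_j,\omega_j(q_j))$ of $Y_j$ is generic over $K_j$. The
projection $\pi:V_j\to V_{j-1}$ has kernel $U(y_j)$, and
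$(t,\omega)\mapsto(t,\pi\omega/(t-q_j)^e)$ maps $Y_j$ dominantly to $Y_{j-1}$.
\item The element $q_j$ is transcendental over $K_j$ and over $K_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Linear disjointness of $K_j^{(m)}(t)$ and $\CC$ over $K_j^{(m)}$ passes to
ultraproducts, so $Y_j$ is defined over $K_j$. An element of $\mathbb F$ that is
algebraic over $\Omega(t)$ is represented by rational functions of bounded
degree, so it lies in $\Omega(t)$. This gives (1).

By \L o\'s's theorem, the points $(t,\omega_j(t))$ with $t$ in the ultraproduct
of the domains of $\omega_j$ are dense in $Y_j$. This gives (2).

The substitution $t\mapsto q_j$ embeds $K_j^{(m)}(t)$ in $\CC$, which gives (3)
and the first half of (4). Finally, $q_j$ has degree $m-j+1$ over
$K_{j-1}^{(m)}$, and this degree tends to infinity.
\end{proof}

From now on $j$ is large, and \emph{bounded} or $O(1)$ means bounded
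independently of $j$. \emph{General} points are independent generic points over
$\Omega$. If $z_1,\dots,z_n$ are general points of $Y_j$, or of a general fibre,
then $y_j$ is generic over $K_j(z_1,\dots,z_n)$. By Lemma~\ref{lem:avoid},
\emph{$\pi$ is injective on every subspace of bounded dimension defined over
this field}.

A tangent vector to $Y_j$ at $z=(t,\omega)$ is \emph{vertical} if $dt=0$. It has
the form $\dot\omega=B\cdot\omega$, where $B:U(z)\to V_j$ acts as a derivation.
By \eqref{eq:det},
\begin{equation}\label{eq:null}
\dot\omega\wedge\omega(z_2)\wedge\dots\wedge\omega(z_j)=0
\qquad\text{for all }z_2,\dots,z_j\in Y_j.
\end{equation}
In particular, it is determined by the class of $B$ in $\Hom(U(z),V_j/U(z))$.

\section{Reduction to a family of bounded dimension}\label{sec:bounded}

The dimension of $Y_j$ can grow with $j$. We show that the directions
responsible for this growth are nilpotent, and we remove them by passing to a
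graded space.

\begin{proposition}\label{prop:filtration}
There are filtrations $V_j=V_j^0\supset\dots\supset V_j^k=0$, defined over
$K_j$ and satisfying $\pi V_j^s=V_{j-1}^s$, with the following properties.
\begin{enumerate}
\item For general $z$, the space $U^s(z)=U(z)\cap V_j^s$ has a dimension $k_s$
independent of $j$. These spaces span $V_j^s$, and $\dim V_j^s=jk_s+O(1)$.
\item The planes $\bar U(z)=\bigoplus_sU^s(z)/U^{s+1}(z)$ in
$\bar V_j=\bigoplus_sV_j^s/V_j^{s+1}$ form a family of bounded dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
For general $z,z'$, let $N(z,z')$ be the space of maps $U(z)\to U(z')$ whose
class is a vertical tangent vector at $z$. The differential of $Y_j\to Y_{j-1}$
at $z$ has kernel $N(z,y_j)$. Hence $\dim Y_j-\dim Y_{j-1}=\dim N(z,z')$.
Moreover, $\pi$ embeds $N(z,z')$ in $N(\pi z,\pi z')$. So for large $j$ these
embeddings are isomorphisms, $\dim N(z,z')$ is a constant $\alpha$, and
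$\dim Y_j=\alpha j+O(1)$.

Fix a dense open subset of $Y_j^2$ on which $N$ is a vector bundle. A
\emph{walk} of length $n$ consists of points $z_0,\dots,z_n$, with consecutive
pairs in this subset, and maps $B_a\in N(z_{a-1},z_a)$. Its product is
$B_n\cdots B_1$. It is \emph{closed} if $z_n=z_0$.

The product of a closed walk of length $2\le n\le j$ has trace zero. By
continuity, it suffices to check this when $z_0,\dots,z_{n-1}$ are general. The
tangent vector given by $B_a$ is $B_a\cdot\omega(z_{a-1})$, since this
representative satisfies \eqref{eq:null}. Complete the points to $j$ general
points and differentiate \eqref{eq:det} once along each of these $n$ vectors.
The result is $\tr(B_n\cdots B_1)=0$.

Let $r_n$ be the rank of the product of a general walk of length $n$, with
$r_0=k$. Choose $n\le k$ with $r_n=r_{n+1}$. Let $\Pi$ be the product of a
general closed walk of length $n+2$. Traversing it $l$ times gives $\tr\Pi^l=0$
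for $1\le l\le k$, so $\Pi^k=0$. All segments of length $n$ or $n+1$ of the
repeated walk are general, so their products have rank $r_n$. By induction and
the Frobenius inequality
\[
\rk(ABC)\ge\rk(AB)+\rk(BC)-\rk B,
\]
all longer segments also have rank $r_n$. Hence $r_n=0$, and every walk of
length $k$ has product zero.

Define $U^0=U$ and $U^{s+1}(z')=\sum_zN(z,z')U^s(z)$, where the sum is over
general $z$. Any $k$ general points $z$ already give the whole sum. This is a
decreasing filtration with $U^k=0$, and it is compatible with $\pi$. Put
$k_s=\dim U^s$, and let $V_j^s$ be the span of the general $U^s(z')$. Clearly
$\dim V_j^s\ge jk_s$.

For the upper bound, fix general points $x_1,\dots,x_k,z_1,\dots,z_{j-1}$. The
vertical tangent space at $x_\nu$ contains $\bigoplus_aN(x_\nu,z_a)$ with
bounded codimension. So there is a subspace $X$ of bounded dimension such that,
for all $\nu$ and general $z'$,
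\[
N(x_\nu,z')U^{s-1}(x_\nu)\subset X+\textstyle\sum_aU^s(z_a).
\]
Summing over $\nu$ gives $\dim V_j^s\le jk_s+O(1)$. It follows that
$U(z)\cap V_j^s=U^s(z)$, since otherwise $\dim V_j^s\ge j(k_s+1)$. This proves
(1).

Now differentiate a local section $x$ of $U^s$ along $B\in N(z,z_a)$. We have
$\dot x\in V_j^s$, $Bx\in V_j^{s+1}$ and $\dot x-Bx\in U(z)$. Therefore
$\dot x\in U^s(z)+V_j^{s+1}$. Thus the differential of $z\mapsto\bar U(z)$ kills
$\bigoplus_aN(z,z_a)$, so it has bounded rank.
\end{proof}

We also write $\pi$ for the induced map $\bar V_j\to\bar V_{j-1}$, whose kernel
is $\bar U(y_j)$. By (1), the span of $j$ general planes $\bar U(z)$ has bounded
codimension. So Lemma~\ref{lem:avoid} and the injectivity statement for $\pi$
remain valid in $\bar V_j$.

Give the vectors of $V_j^s$ level at least $s$, and filter the exterior algebra
accordingly. Then $\omega$ has level $w=\sum_{s\ge1}k_s$. Its class $\bar\omega$
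modulo level $w+1$ spans $\bigwedge^k\bar U$.

\begin{proposition}\label{prop:form}
There is a linear form $\phi_j$ on $\bigwedge^k\bar V_j$, with coefficients in
$K_j(t)$, such that $\phi_j(\bar\omega)=1$ on $Y_j$.
\end{proposition}

\begin{proof}
Otherwise there is a $K_j(t)$-linear map $\ell:K_j(Y_j)\to K_j(t)$ with
$\ell(1)=1$ and $\ell(\bar\omega)=0$. Then $\eta=\ell(\omega)$ has level at
least $w+1$. Applying $\ell$ in each argument of \eqref{eq:det} gives
$\eta(t_1)\wedge\dots\wedge\eta(t_j)\ne0$. This product has level at least
$jw+j$. But $\bigwedge^{jk}V_j$ has level
$\sum_{s\ge1}\dim V_j^s=jw+O(1)$, a contradiction.
\end{proof}

\section{Slopes along a fibre}\label{sec:slopes}

Lemma~\ref{lem:tower}(4) says that the fibre $t=q_j$ is generic for both $Y_j$
and $Y_{j-1}$. We use this to compare the two levels along that fibre.

\subsection{The common part of a fibre}

For a space $P$ of vector functions of $t$, let $P^{(n)}$ be the span of $P$ and
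its derivatives of order at most $n$.

\begin{lemma}\label{lem:P}
There are graded subspaces $P_j\subset\bar V_j\otimes K_j(t)$ of bounded
dimension, with $\pi P_j=P_{j-1}$, and integers $\tau,\gamma$ with the following
properties. Here $n\ge0$ is arbitrary, $j$ is large in terms of $n$, and $z$ is
a general point of the fibre over a general $t$.
\begin{enumerate}
\item If $X\supset P_j$, $\dim X\le n$, and $z$ is generic in its fibre over a
field of definition of $X$, then $\bar U(z)\cap X\subset P_j$.
\item As $z$ moves in its fibre, the spaces $\bar U(z)+P_j^{(n)}$ form a family
of dimension $\tau$.
\item Differentiation induces an isomorphism
$P_j^{(n+1)}/P_j^{(n)}\to P_j^{(n+2)}/P_j^{(n+1)}$.
\item If a local section of $P_j$ is nonzero at $t(z)$, then its image in
$\bar V_j/\bar U(z)$ vanishes there to order at most $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take general points $z,z_1,z_2,\dots$ of one general fibre. For fixed $n$, the
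dimension of $\bar U(z)\cap\sum_{i\le n}\bar U(z_i)$ is independent of large
$j$, by the injectivity of $\pi$. It is nondecreasing in $n$, so it is constant
for $n\ge n_0$. Comparing $n_0$ points with $2n_0$ points shows that the stable
intersection $U^\flat(z)$ does not depend on the $z_i$. Let $P_j^\flat$ be the
span of the $U^\flat(z)$ over the fibre. It is graded, defined over $K_j(t)$ and
compatible with $\pi$. It lies in $\sum_{i\le n_0}\bar U(z_i)$, so its dimension
is bounded.

By stability, any fixed number of general planes $\bar U(z)$ of the fibre have
independent images modulo $P_j^\flat$. Hence $n+1$ of these images cannot all
meet $X/P_j^\flat$ nontrivially. This proves (1) for $P_j^\flat$, and therefore
for every larger space of bounded dimension.

The dimension of the family $\bar U(z)+(P_j^\flat)^{(n)}$ is nondecreasing in
$j$, and it is bounded by Proposition~\ref{prop:filtration}(2). Its limit as
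$j\to\infty$ is nonincreasing in $n$. Differentiation maps each successive
quotient of the spaces $(P_j^\flat)^{(n)}$ onto the next, and the dimensions of
these quotients are independent of large $j$. Thus (2) and (3) hold for
$P_j=(P_j^\flat)^{(n_1)}$, with $n_1$ large and fixed.

Let $\gamma_j$ be the largest order in (4). It may be computed at the generic
point $y_j$, so it is finite, because $\pi$ is injective on $P_j$. Applying
$\pi$ to a section that attains $\gamma_j$ at a general $z$ gives
$\gamma_j\le\gamma_{j-1}$. This proves (4).
\end{proof}

\subsection{Two rational structures}

We now fix $j$, large enough for the finitely many statements used below, and
put $q=q_j$ and $\eps=t-q$. A formal arc through a general point $z_0$ of the
fibre over $q$ gives an embedding $\Omega(Y_j)\subset\Omega'((\eps))$, with
$\Omega'$ algebraically closed. Let $v$ be the order in $\eps$. We take
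algebraic closures inside the field of Puiseux series.

Put $\hat U_j=\bar U+P_j$ at the generic point of $Y_j$. Let $M^+$ be the
algebraic closure of the field generated over $K_j(t)$ by the ratios of the
Pl\"ucker coordinates of $\hat U_j$. Define $M^-$ in the same way from $K_{j-1}$
and $\hat U_{j-1}=\pi\hat U_j$. By Lemma~\ref{lem:P}(2), the fields $\Omega M^+$
and $\Omega M^-$ have the same algebraic closure $\MM$.

\begin{lemma}\label{lem:trivial}
The valuation $v$ is trivial on $M^+$ and on $M^-$. The map
$\hat U_j/P_j\to\hat U_{j-1}/P_{j-1}$ remains an isomorphism after reduction at
$\eps=0$.
\end{lemma}

\begin{proof}
The assertion on $M^+$ holds because $z_0$ is generic over $K_j$.

By the Smith normal form and Lemma~\ref{lem:P}(4), there is a local basis $u_i$
of $P_j$ at $q$ such that the $\pi u_i/\eps^{n_i}$ form a local basis of
$P_{j-1}$, with $n_i\le\gamma$. Hence
$P_{j-1}(q)\subset\pi P_j^{(\gamma)}(q)$. Put
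$X=P_j^{(\gamma)}(q)+\bar U(y_j)$. Lemma~\ref{lem:P}(1) gives
$\bar U(z_0)\cap X\subset P_j(q)$. This proves the second assertion, and shows
that $\hat U_{j-1}$ reduces to $\pi\bar U(z_0)+P_{j-1}(q)$.

This reduction determines $\bar U(z_0)+X$ over $\Omega$. Put
$Z=\bar U(z_0)+P_j^{(\gamma)}(q)$. By Proposition~\ref{prop:filtration}(2), the
span $Z'$ of $Z$ and its first derivatives along the fibre has bounded
dimension. Apply Lemma~\ref{lem:P}(1) with $y_j$ as the generic point of the
fibre. It gives $\bar U(y_j)\cap Z'\subset Z$. So the map
$Z\mapsto Z+\bar U(y_j)=\bar U(z_0)+X$ has injective differential, and its image
has dimension $\tau$ by Lemma~\ref{lem:P}(2).

The residue field of $M^-$ thus contains $\tau$ elements algebraically
independent over $\Omega$. It also contains $q$, which is transcendental over
$K_{j-1}$. Its transcendence degree over $K_{j-1}$ is therefore at least
$\tau+1$, which is that of $M^-$. Hence $v$ is trivial on $M^-$.
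\end{proof}

\begin{definition}
A \emph{pair} is a finite-dimensional $\MM$-vector space $A$ with an
$M^+$-structure and an $M^-$-structure. A \emph{subpair} is a subspace rational
for both. Rational bases generate two lattices $A^+$ and $A^-$ over the
valuation ring of $v$, independent of the bases by Lemma~\ref{lem:trivial}. If
$g$ expresses an $M^+$-basis in terms of an $M^-$-basis, the \emph{drop} and the
\emph{slope} of $A$ are
\[
\delta(A)=v(\det g),\qquad \mu(A)=\delta(A)/\dim A.
\]
\end{definition}

Pairs have composition series, and $\delta$ is additive in exact sequences.
Identifying the two levels by $\pi$, we obtain pairs $\hat U$, $P$, $P^{(n)}$
and $T=P^{(1)}/P$. They satisfy $A^+\subset A^-$, and so do their subquotients.
Hensel's lemma gives $M^\pm\subset\Omega'[[\eps]]$. So all these subquotients
have nonnegative integer drops.

\begin{lemma}\label{lem:drop}
Let $T^s$ and $\bar U^s$ be the graded components of $T$ and $\bar U$. Then
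$\delta(T^s)\le\dim(\bar U^s\cap P)$, and hence $\delta(T)\le k$. Every
composition factor of $\hat U$ with positive drop is a composition factor of
$T$.
\end{lemma}

\begin{proof}
For the first assertion we work in one graded component and omit it from the
notation. Put $k'=\dim(\bar U\cap P)$. Lemma~\ref{lem:P}(4) gives
$\eps^\gamma P^-\subset P^+$. Differentiating, we get
$\eps^{\gamma+n}(P^{(n)})^-\subset(P^{(n)})^+$. The number of nontrivial
elementary divisors of $(P^{(n)})^+\subset(P^{(n)})^-$ is
$\dim(\bar U(y_j)\cap P_j^{(n)}(q))$, which is $k'$ by Lemma~\ref{lem:P}(1).
With Lemma~\ref{lem:P}(3), this gives
\[
n\,\delta(T)\le\delta(P^{(n)})\le k'(n+\gamma).
\]
Taking $n=k\gamma+1$ yields $\delta(T)\le k'$.

The two lattices of $\hat U/P$ coincide by Lemma~\ref{lem:trivial}, so its
factors have drop zero. Filter $P$ by $F_0=P$ and
$F_{i+1}=\{u\in F_i:u'\in F_i\}$. Differentiating $i+1$ times embeds the pair
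$F_i/F_{i+1}$ in $T$. The last term of the filtration is closed under
differentiation, so it is spanned by constant vectors at both levels. Its two
lattices therefore coincide.
\end{proof}

\subsection{The exponent as a sum of slopes}

The next lemma follows the argument of \cite{RR}. We use Kempf's theorem
\cite{Kempf} in the following form. Let a semisimple group act linearly, and fix
a conjugation-invariant norm on its one-parameter subgroups. If all homogeneous
invariants of positive degree vanish on a line, then the optimal destabilizing
one-parameter subgroups of this line all determine the same proper parabolic
subgroup.

\begin{lemma}\label{lem:tensor}
If $S_1,\dots,S_k$ are simple pairs, then every nonzero subquotient of
$S_1\otimes\dots\otimes S_k$ has slope $\sum_i\mu(S_i)$.
\end{lemma}

\begin{proof}
By additivity it suffices to treat a subpair $A$, say of dimension $n$. Let
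$\prod\operatorname{SL}(S_i)$ act on $\bigwedge^n(\bigotimes S_i)$, with the
standard norm. Suppose that all invariants of positive degree vanish on the line
$\det A$. By uniqueness, Kempf's parabolic subgroup is defined over both $M^+$
and $M^-$. It gives a nonzero proper subpair of some $S_i$, which is impossible.

So some invariant $h$ of degree $d>0$, with rational coefficients, is nonzero on
$\det A$. Let $g_i$ be the transition matrix of $S_i$. Let $x^\pm$ be the
coordinate vectors of $M^\pm$-rational generators of $\det A$. Then
$(g_1,\dots,g_k)x^+=cx^-$ with $v(c)=\delta(A)$, and so
\[
c^d\,h(x^-)=h(x^+)\prod_i(\det g_i)^{dn/\dim S_i}.
\]
Since $v(h(x^\pm))=0$, the assertion follows.
\end{proof}

\begin{proposition}\label{prop:sum}
There are composition factors $S_1,\dots,S_k$ of $\hat U$, not necessarily
distinct, with $e=\sum_i\mu(S_i)$. One of them has dimension one and drop $k$.
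\end{proposition}

\begin{proof}
Let $\Sigma\subset\bigwedge^k\hat U$ be the smallest $\MM$-subspace that
contains $\bar\omega_j$ after extension of scalars. The algebraic closure of
$K_j(Y_j)$ is linearly disjoint from $\MM$ over $M^+$, so $\Sigma$ is rational
over $M^+$. Since $\pi\bar\omega_j=\eps^e\bar\omega_{j-1}$, the same argument at
level $j-1$ shows that $\Sigma$ is rational over $M^-$.

By Proposition~\ref{prop:form}, the form $\phi_{j-1}\circ\pi-\eps^e\phi_j$
vanishes on $\bar\omega_j$, and hence on $\Sigma$. So the kernel of $\phi_j$ on
$\Sigma$ is a subpair, and the quotient is a one-dimensional pair of drop $e$.
This is a subquotient of $\hat U^{\otimes k}$, hence of a tensor product of $k$
composition factors of $\hat U$. Lemma~\ref{lem:tensor} gives the formula.

Since $e>k(k-1)$, some $S_i$ has slope greater than $k-1$. Its drop is an
integer, at most $k$ by Lemma~\ref{lem:drop}. As $k/2\le k-1$, it has dimension
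one and drop $k$.
\end{proof}

\section{The extremal case}\label{sec:extremal}

A factor of drop $k$ produces a curve of drill one inside $Y_j$. We then show
that $Y_j$ equals this curve.

\begin{lemma}\label{lem:direction}
At a general point, $Y_j$ has a tangent vector with $dt=1$ whose class in
$\Hom(U,V_j/U)$ has rank at most one.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sum} and Lemma~\ref{lem:drop}, we have
$\bar U=\bar U^s\subset P$ for some $s$. By
Proposition~\ref{prop:filtration}(1), the filtration is trivial, so
$\bar V_j=V_j$ and $U\subset P$. In particular, $M^+$ and $M^-$ are the
algebraic closures of $K_j(t)$ and $K_{j-1}(t)$. Also $Y_j\to Y_{j-1}$ is
birational, since $\pi$ is injective on $P$.

Since $\delta(T)\le k$, only one composition factor of $T$ has positive drop.
Let $P'\subset S$ be the first step of positive drop in a composition series of
$P$. Then $\delta(P')=0$, and $S/P'$ has dimension one and drop $k$. Put
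$Q=(P')^{(k-1)}$. The two lattices of $P'$ coincide, and differentiation gives
$Q^+=Q^-$.

Choose $u$ and $u^+$ in $S\setminus P'$, rational over $M^-$ and $M^+$
respectively. Then $u^+\equiv hu\pmod{P'}$ with $v(h)=k$. We claim that
$u,u',\dots,u^{(k-1)}$ are independent modulo $Q$. First, $u\notin Q$, because
$Q$ has no subquotient of positive drop. Suppose that
$u^{(i)}+bu^{(i-1)}+\dots\in Q$ with $1\le i<k$ minimal. The coefficients are
unique, so $b\in M^-$. The corresponding relation for $u^+$ has second
coefficient $b-ih'/h$, which must lie in $M^+$. But this function has a pole at
$q$, a contradiction.

Put $\tilde u=\eps^ku$. It lies in $S^+$, and modulo $(P')^+$ it is a unit times
$u^+$. By the claim, the vectors $\tilde u^{(l)}(q)\in V_j$, for $0\le l<k$, are
independent modulo $Q(q)$. They are killed by $\pi$, so they form a basis of
$U(y_j)$. Since $y_j$ is generic, the general plane $U(z)$ is a complement of
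$Q$ in $S^{(k-1)}+Q$. It therefore has a unique basis $u^{(l)}+a_l$,
$0\le l<k$, with $a_l\in Q$. In an $M^-$-basis of $Q$, the coordinates of $a_l$
are algebraic functions on $Y_{j-1}$ over $K_{j-1}$.

Take an arc $t=q+\eps$ in $Y_{j-1}$ through a general point of the fibre over
$q$. This point is generic over $K_{j-1}$, so the $a_l$ are regular along the
arc. They are also regular at level $j$, because $Q^+=Q^-$. The lift of the arc
to $Y_j$ has planes spanned by
\[
\sum_{i\le l}\binom li(\eps^k)^{(l-i)}\bigl(u^{(i)}+a_i\bigr)
=\tilde u^{(l)}+O(\eps^{k-l}),\qquad 0\le l<k.
\]
These planes tend to $U(y_j)$. By \eqref{eq:det}, the normalized Pl\"ucker
vector is then regular as well, so the lifted arc is centred at $y_j$. For
$l\le k-2$, the derivative of the $l$-th vector at $\eps=0$ is
$\tilde u^{(l+1)}(q)\in U(y_j)$. So the tangent vector has rank at most one.
Since $y_j$ is generic, the lemma follows.
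\end{proof}

\begin{lemma}\label{lem:rigid}
The variety $Y_j$ is a curve of drill one.
\end{lemma}

\begin{proof}
We may assume $j\ge2k$. Identify $\Omega$ with $\CC$. Integrating the directions
of Lemma~\ref{lem:direction} gives an analytic curve in $Y_j$ of drill at most
one. By \eqref{eq:det}, its planes span $V_j$ and have no common nonzero vector.
Its derived filtration therefore has one-dimensional steps and ends in zero. So
on a small disc its planes are
$U_s=\langle u(s),\dots,u^{(k-1)}(s)\rangle$ for some vector function $u$
spanning $V_j$ (compare \cite{Perkinson}). We choose the origin so that
$u(0),\dots,u^{(jk-1)}(0)$ is a basis. It suffices to show that every vertical
tangent vector $B$ to $Y_j$ at this point is zero.

Identify $\lambda\in V_j^\vee$ with the function $\lambda(u(s))$. This space has
a basis $w_n=s^n+O(s^{jk})$, $0\le n<jk$. For distinct nonzero
$x_1,\dots,x_{j-1}$ in the disc, the functions vanishing to order $k$ at every
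$x_a$ have a basis
\[
w_i+\sum_{n\ge k}\psi_{in}(x)\,w_n,\qquad 0\le i<k.
\]
Equation \eqref{eq:null} reads $b+\sum b_{in}\psi_{in}(x)=0$, where $b$ is
constant and the $b_{in}$ are the entries of $B$ in $\Hom(U_0,V_j/U_0)$.

Suppose that some $b_{in}\ne0$, and let $d\ge1$ be the largest value of $n-i$
that occurs. Replace $x$ by $\rho x$, multiply by $\rho^d$ and let $\rho\to0$.
We obtain a nontrivial relation among the functions $\psi_{i,i+d}$ of the model
$w_n=s^n$. In this model, put
\[
F=\prod_a(1-s/x_a)=1+\sum_{n=1}^{j-1}c_ns^n,\qquad
F^k=\sum g_ns^n,\qquad F^{-k}=\sum h_ls^l.
\]
The $i$-th basis element is $F^k\sum_{l\le k-1-i}h_ls^{i+l}$. Hence
$\psi_{i,i+d}=\sum_{l\le k-1-i}h_lg_{d-l}$. By triangularity, we get a
nontrivial linear relation among the polynomials in $c_1,\dots,c_{j-1}$
\[
h_l\,g_{d-l},\qquad 0\le l<k,\quad 1\le d-l\le(j-1)k .
\]

If $d<j$, we use $g_1,\dots,g_{j-1}$ as coordinates. Then $h_lg_{d-l}$ has
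degree $l+1$, so no such relation exists.

If $d\ge j$, then $d-l\ge k$, and we use
$h_1,\dots,h_{k-1},c_k,\dots,c_{j-1}$ as coordinates. Since $j\ge2k$, every
integer in $[k,(j-1)k]$ is a sum of at most $k$ integers from $[k,j-1]$. So
$g_{d-l}$ is not identically zero on the locus $h_1=\dots=h_{k-1}=0$, which is
the locus $c_1=\dots=c_{k-1}=0$. The terms of order zero and one in
$h_1,\dots,h_{k-1}$ now show that the relation is trivial. Thus $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemmas~\ref{lem:rigid} and~\ref{lem:tower}(1), the point $\omega_j(t)$ has
coordinates in $\Omega(t)$ and defines a curve of drill one. By \L o\'s's
theorem, the projection of $f_m$ to $V_j$ has drill one for almost all $m$. The
span of $U_t$ and its first derivatives has dimension at most $2k$. So for
$i>j\ge2k$ and general $t$, Lemma~\ref{lem:avoid} shows that each projection
$V_i\to V_{i-1}$ is injective on this span. Hence $f_m$ itself has drill one,
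contrary to its choice.
\end{proof}

\section{Examples beyond the Hermite models}\label{sec:examples}

\subsection{Exponent eleven in rank three}

\begin{proof}[Proof of Theorem~B(2)]
Let $\lambda$ be a root of the quadratic equation
\[
(\lambda+256)(\lambda-91)(\lambda+126)=\lambda(\lambda+45)(\lambda+245).
\]
The two sides have no common zero, so all six factors are nonzero. Put
\[
A(t)=\begin{pmatrix}
(\lambda+256)\,t&(\lambda+45)\,t^2&\frac{\lambda(\lambda+45)}{\lambda-91}\,t^5\\[3pt]
t^2&t^3&t^6\\[3pt]
\frac{\lambda-91}{\lambda+45}\,t^3&\frac{\lambda+245}{\lambda+256}\,t^4&t^7
\end{pmatrix},
\qquad [n]=\frac{x^n-1}{x-1}.
\]
The polynomial $\det(A(x)-A(1))/(x-1)^3$ is the sum of the six terms below. Each
product is palindromic of degree $8$.
\[
\begin{array}{r|c|l}
\text{coefficient}&\text{product}&\text{coefficients of }1,x,\dots,x^4\\\hline
\lambda+256&[1][3][7]&1,\ 2,\ 3,\ 3,\ 3\\
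\lambda-91&[2][3][6]&1,\ 3,\ 5,\ 6,\ 6\\
\lambda+126&[2][4][5]&1,\ 3,\ 5,\ 7,\ 8\\
-(\lambda+245)&[1][4][6]&1,\ 2,\ 3,\ 4,\ 4\\
-(\lambda+45)&[2][2][7]&1,\ 3,\ 4,\ 4,\ 4\\
-\lambda&[3][3][5]&1,\ 3,\ 6,\ 8,\ 9
\end{array}
\]
The terms in $\lambda$ cancel, and the remaining coefficients are
$1,-8,28,-56,70$. So the sum is $(x-1)^8$. By homogeneity,
\[
\det(A(s)-A(t))=(s-t)^{11}.
\]
Thus the graphs of the $A(t)$ in $\CC^3\oplus\CC^3$ are pairwise complementary.
We have $\det A(t)=t^{11}$, and all smaller minors have lower degree. The limit
at infinity is therefore $0\oplus\CC^3$, which is complementary to every graph.
\end{proof}

\subsection{A simple system of rank six}

The construction uses a classical pencil of nilpotent matrices that cannot be
triangularized; see \cite{MOR} for such spaces.

\begin{proof}[Proof of Theorem~C]
Let $J=J^1\OO(2m-1)$ be the bundle of $H_{m,2}$. On the affine line we write its
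sections as $(g,h)$, so that the jet of $g$ is $(g,g')$. The constant $(0,1)$ is
a global section. For a polynomial $g$ of degree less than $2m$, the matrix
\[
N(g)=\begin{pmatrix}0&g(0)&0\\ g(1)&0&g(0)\\ 0&-g(1)&0\end{pmatrix}
\]
is nilpotent. For $\mathbf g=\sum_{i=1}^3g_i\otimes e_i$ with $\deg g_i<2m$, put
$\Lambda(\mathbf g)=\sum_iN(g_i)e_i\in\CC^3$. Define
\[
E=J\otimes\CC^3,\qquad
W=\{(\mathbf g,\ \mathbf g'+\Lambda(\mathbf g))\}\subset H^0(E).
\]

Let $D$ be a reduced divisor of degree $m$, and let $g_D$ be the polynomial
whose jet agrees with $(0,1)$ on $D$. A section of $W$ vanishing on $D$ has
$\mathbf g=-g_D\otimes c$, where $c=\Lambda(\mathbf g)$. Then $c=-N(g_D)c$, so
$c=0$. Hence $(E,W)$ is $m$-unisolvent. Its degree is $12(m-1)$, so $e=12$.

Let $(E',W')$ be a nonzero subobject, of rank $k'$ and exponent $e'$. If
$e'=k'$, it is split and contains $L_m$. This gives a nonzero
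$(\mathbf g,\mathbf h)$ such that $p\mathbf h-(p\mathbf g)'$ is constant for all
polynomials $p$ of degree less than $m$. Taking $p=1,t,t^2$ forces
$\mathbf g=\mathbf h=0$. Therefore $e'>k'$.

By \cite[Theorem~A(5)]{LLR}, the space $W'$ then contains a nonzero section
vanishing on a general divisor $2x+x_1+\dots+x_{m-2}$. Such a section satisfies
$\mathbf g'(x)=0$, and hence $\Lambda(\mathbf g)=0$. Up to a scalar, it is given
by
\[
\mathbf g=g\otimes\bigl(g(0)e_1-g(1)e_3\bigr),\qquad
g=(t-x)^3\prod_i(t-x_i)^2 .
\]
Fix a general $t_0$. As functions of $x$, the ratios $\rho=g'(t_0)/g(t_0)$ and
$\sigma=g(1)/g(0)$ have degrees one and three. So $1,\rho,\sigma,\rho\sigma$ are
linearly independent, and the values of these sections at $t_0$ span the fibre
of $E''=J\otimes\langle e_1,e_3\rangle$. Thus $E'\supset E''$.

If $k'=4$, then $W'\subset W\cap H^0(E'')$. This space is defined by $g_2=0$ and
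$g_1(1)+g_3(0)=0$, so it has dimension $4m-1$, which is too small. If $k'=5$,
the quotient is $L_m$, and $E$ surjects onto $\OO(m-1)$. This is impossible,
since $J$ is an extension of $\OO(2m-1)$ by $\OO(2m-3)$ and $m\ge3$. Hence
$k'=6$, and $(E,W)$ is simple. It is not Hermite, since $H_{m,6}$ has exponent
$36$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Adlandsvik} B.~\AA dlandsvik, \emph{Varieties with an extremal number
of degenerate higher secant varieties}, J. Reine Angew. Math. 392 (1988),
16--26.
\bibitem{Day} A.~B.~Day, \emph{Algebraically skew embeddings of curves},
arXiv:2501.18132.
\bibitem{Ferguson} D.~Ferguson, \emph{The question of uniqueness for
G.~D.~Birkhoff interpolation problems}, J. Approx. Theory 2 (1969), 1--28.
\bibitem{JK} J.~Jelisiejew and H.~Keneshlou, \emph{On construction of
$k$-regular maps to Grassmannians via algebras of socle dimension two},
arXiv:2112.14106.
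\bibitem{Kempf} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math.
108 (1978), 299--316.
\bibitem{LLR} D.~Li, Y.~Li and F.~Russo, \emph{Geometry of $m$-direct-sum
morphisms}, arXiv:2610.38184.
\bibitem{MOR} B.~Mathes, M.~Omladi\v c and H.~Radjavi, \emph{Linear spaces of
nilpotent matrices}, Linear Algebra Appl. 149 (1991), 215--225.
\bibitem{Perkinson} D.~Perkinson, \emph{Curves in Grassmannians}, Trans. Amer.
Math. Soc. 347 (1995), 3179--3246.
\bibitem{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability
flag}, T\^ohoku Math. J. 36 (1984), 269--291.
\end{thebibliography}

\end{document}
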